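# An Optimal Shape-Independent Test of the Fluctuation-Dissipation Theorem from Hall Microprobe Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests of the fluctuation-dissipation theorem (FDT) with Hall microprobes have taken the local noise of a frozen ferrofluid drop to be proportional to χ″/f. We determine, within continuum linear response, every way in which the drop's own dipolar field can alter this relation. For any probe and any drop shape, the noise is a weighted sum over demagnetizing factors drawn from a law with mean exactly 1/2. Its variance is one quarter of the fraction of the probe's sensitivity that misses the drop. Every such law can be approached by a sample, so the resulting error bars on the effective temperature are optimal. For the drop sizes used in experiments they are about 4% and 0.6%. The published ratio T_eff/T = 6.5 for a superspin glass omits a screening factor that can be as large as the effect itself. No new measurements are reported.

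## INTRODUCTION

Aging materials may violate the FDT, and the size of the violation defines an effective temperature $T_{\rm eff}$ [1]. In atomic spin glasses this was measured on bulk samples [2]. Superspin glasses carry moments large enough for a micrometer-scale experiment. Komatsu *et al.* [3] placed a picoliter drop of ferrofluid on a Hall cross and compared its noise spectrum $S(f)$ with $\chi''(f)/f$ of a bulk sample. A difference in slope below the glass temperature $T_g$ suggested a violation. A later study [4] calibrated the ratio of the two quantities above $T_g$ and reported $T_{\rm eff}/T=6.5$ at 20 K.

Both comparisons assume that geometry contributes only a constant factor. However, fluctuating moments are screened by their own demagnetizing field. Bramwell [5] analyzed this effect for the total moment of a sample, and Morineau *et al.* [6] confirmed it in spin ice. The latter stress that, except for ellipsoids, the effective demagnetizing factor depends on the susceptibility and on the pickup geometry. A drop of uncertain shape above a microprobe is such a case.

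The noise near an infinite planar sample is classical [7]. For arbitrary shapes, near-field optics provides upper bounds [8–10], whose tightness for structured half-spaces has been studied by numerical design [10]. Related bounds exist for polarizabilities and for boundary measurements on two-phase bodies [11]. A test of the FDT needs two-sided bounds, together with the assurance that no better ones exist.

Here, we characterize all the noise responses that a sample on one side of a plane can present to a given probe on the other side. We use the spectral representation of Fuchs and Bergman [12] and adapt Milton's laminate realization of effective conductivity functions [13] to the nonuniform field of the probe. To our knowledge, this characterization and the optimal error bars that follow from it are new.

## PROBE AND SAMPLE MODEL

The drop is any bounded measurable set $\Omega$ in the half-space $\mathcal H=\{z>0\}$. The sensor lies in $z\le -d<0$. By reciprocity its output is

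$$B=\mu_0\int_\Omega \mathbf h\cdot\mathbf M ,$$

where $\mathbf h$ is the real field of sources located in the sensor. For a Hall cross, $\mathbf h$ is an average of the fields of unit dipoles along $z$. In $\mathcal H$ it is the gradient of a decaying harmonic function. We define

$$I=\int_{\mathcal H}|\mathbf h|^2,\qquad \varepsilon=\frac1I\int_{\mathcal H\setminus\Omega}|\mathbf h|^2 . \tag{1}$$

Thus $\varepsilon$ is the fraction of the probe's sensitivity that misses the drop.

We treat the frozen ferrofluid as a homogeneous, isotropic, linear medium, in SI units and with time dependence $e^{-i\omega t}$, $\omega=2\pi f$. Its intrinsic susceptibility is $\chi=\chi'+i\chi''$, with $\chi'\ge0$ and $\chi''>0$. Inside the drop,

$$\mathbf M=\chi\mathbf H+\mathbf m .$$

The random source $\mathbf m$ is spatially uncorrelated [7]. Each component has the one-sided spectral density per hertz

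$$\frac{4k_BT_{\rm eff}\,\chi''}{\mu_0\omega}\,\delta(\mathbf r-\mathbf r').$$

This defines the material's effective temperature, and the FDT is the statement $T_{\rm eff}=T$.

These are the physical assumptions of the theory. They require an age much longer than $1/\omega$ and a correlation length much shorter than $d$. For this ferrofluid the correlation length is 5–10 particle spacings [14], about 0.1 μm, while $d\approx0.7$ μm.

Let $\Gamma$ be the orthogonal projection of $L^2(\mathbb R^3;\mathbb C^3)$ onto gradients, with Fourier symbol $\mathbf k\mathbf k^{\mathsf T}/|\mathbf k|^2$. The demagnetizing field is $\mathbf H=-\Gamma\mathbf M$. Let $P$ denote multiplication by the indicator $1_\Omega$. The operator $N=P\Gamma P$ on $L^2(\Omega)$ is self-adjoint, with $0\le N\le1$, and $\mathbf M=(1+\chi N)^{-1}\mathbf m$.

Put $\mathbf u=1_{\mathcal H}\mathbf h/\sqrt I$, and let $\nu$ be the spectral measure of $N$ in the vector $P\mathbf u$. Its mass is $1-\varepsilon$. Since $B=\mu_0\sqrt I\,\langle(1+\bar\chi N)^{-1}P\mathbf u,\mathbf m\rangle$, the noise is

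$$S(f)=\frac{2\mu_0 I k_BT_{\rm eff}\,\chi''}{\pi f}\,G(\chi),\qquad G(\chi)=\int_0^1\frac{d\nu(n)}{|1+n\chi|^2}. \tag{2}$$

The analyses of Refs. [3,4] amount to treating $G$ as constant. Our task is to find which measures $\nu$ can occur.

## RESULTS AND DISCUSSION

### All possible drops

**Theorem 1.** *Fix any probe as above.*

*(a) For every drop there is a probability law $\kappa$ on $[0,1]$ such that*

$$d\nu(n)=4n(1-n)\,d\kappa(n),\qquad \mathbb E_\kappa\, n=\tfrac12,\qquad {\rm Var}_\kappa\, n=\tfrac{\varepsilon}{4}. \tag{3}$$

*(b) Conversely, let $\kappa$ be any law on $[0,1]$ with mean $1/2$. There is a sequence of drops, each a finite union of polyhedra, whose measures converge weakly to $4n(1-n)\kappa$. Along this one sequence, $\varepsilon$ and $G(\chi)$ converge to the corresponding values for every $\chi$.*

**Proof of (a).** Write $\mathbf u=-\nabla\phi$ in $\mathcal H$, and set $\mathbf v=-\nabla[\phi(x,y,|z|)]$ in all of space. The field $\mathbf v$ is a gradient. The field ${\rm sign}(z)\mathbf v$ is divergence-free, because $\phi$ is harmonic and the normal component is continuous at $z=0$. Their average is $\mathbf u$. Hence $\Gamma\mathbf u=\mathbf v/2$, and

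$$\Gamma\mathbf u=\mathbf u/2\quad\text{in }\mathcal H. \tag{4}$$

The compression $A$ of $\Gamma$ to $L^2(\mathcal H)$ therefore has the unit eigenvector $\mathbf u$, with eigenvalue $1/2$. Since $0\le A\le 1$, both $A$ and $1-A$ are at least $\frac12|\mathbf u\rangle\langle\mathbf u|$. For $\mathbf F$ supported in $\Omega$ this gives

$$\langle\mathbf F,N\mathbf F\rangle\ge\tfrac12|\langle\mathbf u,\mathbf F\rangle|^2,\qquad \langle\mathbf F,(1-N)\mathbf F\rangle\ge\tfrac12|\langle\mathbf u,\mathbf F\rangle|^2 .$$

Take $\mathbf F=(N+t)^{-1}P\mathbf u$ with $t>0$, and write $\Phi(t)=\int d\nu/(n+t)$. Then $\langle\mathbf u,\mathbf F\rangle=\Phi(t)$ and $\langle\mathbf F,N\mathbf F\rangle\le\Phi(t)$, so $\Phi(t)\le2$. Let $t\downarrow0$, and repeat the argument with $1-N$:

$$\int\frac{d\nu}{n}\le2,\qquad\int\frac{d\nu}{1-n}\le2. \tag{5}$$

(The first inequality is an instance of the static domain monotonicity used in Ref. [9].)

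Define $d\kappa=d\nu/[4n(1-n)]$ on $(0,1)$. Add the mass $\frac12-\frac14\int d\nu/n$ at $0$ and the mass $\frac12-\frac14\int d\nu/(1-n)$ at $1$. Both are nonnegative by (5), and $\int(1-n)\,d\kappa=\int n\,d\kappa=\frac12$. Finally, $1-\varepsilon=\int4n(1-n)\,d\kappa=1-4\,{\rm Var}_\kappa\, n$. ∎

**Proof of (b).** Replace $\kappa$ on each small interval by an atom at its barycenter, and multiply the resulting $\nu$ by a constant slightly below one. This reduces the problem to a measure $\nu=\sum_{i=1}^J\nu_i\delta_{n_i}$, with $0<n_i<1$, for which both inequalities (5) are strict.

*Step 1: laminate parameters.* For real $\chi=1/t>0$ set

$$\chi_e=\frac{2\Phi(t)}{2-\Phi(t)},\qquad \Phi(t)=\sum_i\frac{\nu_i}{t+n_i}.$$

The rational function $\Phi$ decreases between its poles. The equation $\Phi=2$ has one root between each pair of consecutive poles and one root to the right of the last pole. Since $\Phi(0)<2$, all $J$ roots lie in $(-1,0)$. Write them as $t=\theta_j-1$, with $0<\theta_j<1$.

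The residue of $\chi_e$ at each root is $-4/\Phi'>0$. Calling it $w_j\theta_j$, we have

$$\chi_e=\sum_jw_j\theta_j\chi_j,\qquad \chi_j=\frac{\chi}{1+(1-\theta_j)\chi}. \tag{6}$$

Continued to $t=-1$, this expression equals $-\sum_jw_j$. There $-2<\Phi<0$, so $\chi_e>-1$. Hence $\sum_jw_j<1$.

*Step 2: an oscillation formula.* Let $\mathbf F$ be bounded with compact support, let $\mathbf e$ be a unit vector, and let $\beta$ be a bounded 1-periodic function of mean zero. As $\Lambda\to\infty$,

$$\big\|\Gamma[\beta(\Lambda\mathbf e\cdot\mathbf r)\mathbf F]-\beta(\Lambda\mathbf e\cdot\mathbf r)\,\mathbf e\,(\mathbf e\cdot\mathbf F)\big\|\to0. \tag{7}$$

Indeed, a single nonzero harmonic $l$ shifts the argument of the symbol of $\Gamma$ by $2\pi l\Lambda\mathbf e$. The shifted symbol tends pointwise to $\mathbf e\mathbf e^{\mathsf T}$, and dominated convergence applies. The general case follows by approximating $\beta$ in $L^2(0,1)$ by trigonometric polynomials.

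*Step 3: the drop.* Approximate $\mathbf u$ within $\eta$ in $L^2$ by $\mathbf u_\eta=\sum_Q1_Q\mathbf u_Q$. The sum runs over finitely many disjoint cubes in $\mathcal H$, and the $\mathbf u_Q$ are real, constant and nonzero. In each cube choose unit vectors $\mathbf e_Q\parallel\mathbf u_Q$ and $\mathbf e'_Q\perp\mathbf u_Q$.

Let $a_j$ be 1-periodic indicators of disjoint intervals of lengths $w_j$; these exist because $\sum_j w_j<1$. Let $b_j$ be the 1-periodic indicator of an interval of length $\theta_j$. Define the drop and a trial magnetization by

$$1_\Omega=\sum_{Q,j}1_Q\,a_j(\Lambda\mathbf e'_Q\cdot\mathbf r)\,b_j(\Lambda'\mathbf e_Q\cdot\mathbf r),\qquad 
\widetilde{\mathbf M}=c\sum_{Q,j}1_Q\,a_jb_j\,\chi_j\,\mathbf u_Q ,$$

where $c=(1+\chi_e/2)^{-1}$.

Let $\Lambda'\to\infty$ first and $\Lambda\to\infty$ second. Apply (7) to $b_j-\theta_j$, and then to $a_j-w_j$. The second oscillation contributes nothing, because $\mathbf e'_Q\perp\mathbf u_Q$. With (6) we obtain, in $L^2$,

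$$\Gamma\widetilde{\mathbf M}=c\sum_{Q,j}1_Q\,a_j\,(b_j-\theta_j)\,\chi_j\mathbf u_Q+c\chi_e\Gamma\mathbf u_\eta+o(1).$$

On the part of $\Omega$ labeled $j$ we have $b_j=1$, and $\chi_j(t+1-\theta_j)=1$. Using (4),

$$(t+N)\widetilde{\mathbf M}=c(1+\chi_e/2)P\mathbf u+O(\eta)+o(1)=P\mathbf u+O(\eta)+o(1).$$

Since $\|(t+N)^{-1}\|\le1/t$, the spectral measure $\nu_\Omega$ of this drop satisfies

$$\int\frac{d\nu_\Omega}{t+n}=\langle\mathbf u,\widetilde{\mathbf M}\rangle+O(\eta)+o(1)=c\chi_e+O(\eta)+o(1).$$

The last step uses the weak convergence of periodic functions to their means. By the definition of $\chi_e$, we have $c\chi_e=\Phi(t)$.

The drop does not depend on $t$, and the errors are uniform for $t$ in compact subsets of $(0,\infty)$. A diagonal sequence with $\eta\to0$ therefore works for all $t>0$. The functions $1/(t+n)$ span a dense subspace of $C[0,1]$, and all the masses are at most one. Hence $\nu_\Omega\to\nu$ weakly. ∎

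Theorem 1 gives a necessary and sufficient test. Normalize the measured noise as

$$Y=\frac{\pi fS}{2\mu_0Ik_BT\chi''}=\frac{T_{\rm eff}}{T}\,G(\chi). \tag{8}$$

Consider data $(\chi_k,Y_k)$ taken on one drop at any finite set of frequencies and temperatures. They are compatible with the FDT, for some drop or limit of drops with $\varepsilon\le\varepsilon_0$, if and only if

$$Y_k=\mathbb E_\kappa\frac{4n(1-n)}{|1+n\chi_k|^2}\quad\text{for all }k,$$

for a single law $\kappa$ with mean $1/2$ and variance at most $\varepsilon_0/4$. This is a linear feasibility problem. It remains linear when the probe gain is unknown, since the gain only rescales $\kappa$.

### Optimal error bars

For a single data point the problem can be solved explicitly. Put $r=\chi/(2+\chi)=r'+ir''$, so that $|r|<1$, $r'\ge0$ and $r''>0$. With $x=2n-1$, Eq. (3) becomes

$$G=\frac{g}{|1+\chi/2|^2},\qquad g=\mathbb E\,\frac{1-x^2}{|1+rx|^2},\qquad \mathbb E\,x=0,\quad\mathbb E\,x^2=\varepsilon . \tag{9}$$

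An infinite planar sample has $g=1$.

**Theorem 2.** *(a) For $0<\varepsilon<1$, the factor $g$ lies between the minimum and the maximum, over $|s|\le1-\varepsilon$, of*

$$g_s=\frac1{r''}\,{\rm Im}\,\frac{r\,(1-\varepsilon+rs)}{1+rs-\varepsilon r^2}. \tag{10}$$

*For every probe, each value in this interval is approached by drops whose missing fraction tends to $\varepsilon$.*

*(b) One always has*

$$g\le1+\frac{\varepsilon|\chi|^2}{4(1+\chi')}.$$

*If $\chi''\le\sqrt3\,\chi'$, then also $g\ge(1-\varepsilon)/|1+\varepsilon r|^2\ge1-3\varepsilon$. In particular, $|g-1|\le3\varepsilon$ when $|\chi|\le10$ and $\chi''\le\chi'/2$.*

*(c) With no information on the drop,*

$$\sup_\Omega G=\begin{cases}|1+\chi/2|^{-2},&|\chi|\le2,\\[2pt] (|\chi|+\chi')^{-1},&|\chi|\ge2.\end{cases} \tag{11}$$

**Proof of (a).** We use the standard duality argument for moment problems [15]. Let $q(x)=|1+rx|^2$. The laws with the moments in (9) form a compact convex set, so the maximum of $g$ is attained.

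As a function of the first two moments, this maximum is concave. The point $(0,\varepsilon)$ is interior to its domain. A supporting plane there gives a quadratic polynomial $\Pi\ge(1-x^2)/q$ on $[-1,1]$, with equality on the support of any maximizer.

The polynomial $q\Pi-(1-x^2)$ has degree at most four and is nonnegative on $[-1,1]$. It is not identically zero, because $q$ has nonreal roots. Its interior zeros have even multiplicity. The support therefore consists of two points, or of $\pm1$ and one interior point.

In the second case $\nu=(1-\varepsilon)\delta_{n_0}$, and (5) restricts $n_0$ to the interval $|2n_0-1|\le\varepsilon$. The ends of this interval correspond to two-point laws. Since $G=(1-\varepsilon)/|1+n_0\chi|^2$ is strictly decreasing in $n_0$, a three-point law cannot be extremal. The same reasoning applies to the minimum.

A two-point law has $x_1x_2=-\varepsilon$, and $s=x_1+x_2$ ranges over $[-(1-\varepsilon),1-\varepsilon]$. For this law,

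$$\mathbb E\frac1{1+rx}=\frac{1+rs}{1+rs-\varepsilon r^2},\qquad \mathbb E\frac{1-x^2}{1+rx}=\frac{1-\varepsilon+rs}{1+rs-\varepsilon r^2}.$$

Since ${\rm Im}[r/(1+rx)]=r''/q(x)$, this gives (10). Optimality follows from Theorem 1(b).

**Proof of (b).** Set $W=1-r^2$ and $\zeta=1/r-\varepsilon r$. Then

$$r''g_s=r''-\varepsilon\,{\rm Im}\frac{W}{s+\zeta}.$$

For real $s$, the point $1/(s+\zeta)$ lies on the circle of center $i/(2b)$ and radius $1/(2b)$, where $b=-{\rm Im}\,\zeta=r''(|r|^{-2}+\varepsilon)$. Also ${\rm Re}\,W\ge1-|r|^2$. Therefore

$$g_s-1\le\varepsilon\,\frac{|W|-{\rm Re}\,W}{2br''}\le\varepsilon\,\frac{({\rm Im}\,W)^2}{4br''\,{\rm Re}\,W}\le\frac{\varepsilon|r|^4}{1-|r|^2}\le\frac{\varepsilon|\chi|^2}{4(1+\chi')}.$$

For the lower bound, write

$$|1+n\chi|^{-2}=\frac{|\chi|^2}{(\chi'+n|\chi|^2)^2+\chi''^2}.$$

When $\chi''\le\sqrt3\chi'$, this function is convex and decreasing for $n\ge0$. Let $\bar n$ be the mean of $\nu/(1-\varepsilon)$. Jensen's inequality applied to the second bound in (5) gives $\bar n\le(1+\varepsilon)/2$. A second application gives

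$$G\ge\frac{1-\varepsilon}{|1+(1+\varepsilon)\chi/2|^2},$$

which is the stated bound on $g$. Finally, $(1-\varepsilon)/(1+\varepsilon)^2\ge1-3\varepsilon$.

**Proof of (c).** For all $n>0$,

$$\frac{n}{|1+n\chi|^2}=\frac1{1/n+2\chi'+n|\chi|^2}\le\frac1{2(|\chi|+\chi')}.$$

With (5) this gives $G\le(|\chi|+\chi')^{-1}$. Equality holds for $\nu=2n_0\delta_{n_0}$ with $n_0=1/|\chi|$, which satisfies (5) when $|\chi|\ge2$.

The condition $|\chi|\le2$ is equivalent to $r'\le1/2$. In that case, for $|x|\le1$,

$$(1-2r'x)\,q(x)-(1-x^2)\ge x^2(1-2r')(1+2r'+|r|^2)\ge0 .$$

Hence $g\le\mathbb E(1-2r'x)=1$, with equality for $x\equiv0$. Theorem 1(b) shows that both values are approached. ∎

Upper bounds of the type in (c) are also the subject of the energy-conservation method of Ref. [10]. The new point is that (11) is the exact supremum, for every probe. A value of $Y$ above it establishes $T_{\rm eff}>T$ whatever the drop looks like.

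Combining (8) and (9) gives the working formula

$$\frac{T_{\rm eff}}{T}=\frac{Y\,|1+\chi/2|^2}{g}. \tag{12}$$

It also suggests a simple protocol. The quantity $\chi''/|1+\chi/2|^2$ is the loss measured on a long cylinder in a transverse field. If the bulk reference sample has that shape, the usual proportionality between noise and loss holds up to the factor $g$ alone.

### The slope of the spectrum

The test of Ref. [3] uses only the frequency dependence, and it is much less sensitive to screening.

**Proposition 3.** *Let $\chi(\omega)=\int d\lambda(\tau)/(1-i\omega\tau)$, with $\lambda$ a finite positive measure on $\tau\ge0$. For every drop,*

$$0\le\frac{d\ln G}{d\ln f}\le\frac{2\chi''}{|1+\chi|}. \tag{13}$$

**Proof.** The function $1+n\chi$ has the same form as $\chi$, with an extra atom at $\tau=0$. Its squared modulus is a positive superposition of the terms

$${\rm Re}\frac1{(1-i\omega\tau)(1+i\omega\tau')}=\frac1{\tau+\tau'}\left[\frac{\tau}{1+\omega^2\tau^2}+\frac{\tau'}{1+\omega^2\tau'^2}\right],$$

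where the term with $\tau=\tau'=0$ is constant. None of these increases with $\omega$.

Moreover, $|\omega\,\partial_\omega\chi|\le\int\omega\tau\,d\lambda/(1+\omega^2\tau^2)=\chi''$. The logarithmic slope of $|1+n\chi|^{-2}$ therefore lies between $0$ and $2n\chi''/|1+n\chi|\le2\chi''/|1+\chi|$. The slope of $G$ is a weighted average of these slopes. ∎

Thus no drop shape can produce a low-frequency excess of noise relative to the intrinsic $\chi''/f$. When the loss angle is small, screening instead changes the amplitude by a nearly frequency-independent factor.

### Size of the missing fraction

**Proposition 4.** *Let the probe average $B_z$ uniformly over a disc of radius $a$ at depth $d$, and put $\ell=\sqrt{a^2+d^2}$. Then*

$$\frac1{4\pi(\ell+d)^3}\le I\le\frac1{32\pi d^3}. \tag{14}$$

*If the drop contains the half-ball of radius $R>a$ centered on the surface above the disc's center, then*

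$$\varepsilon\le\frac{(\ell+d)^3}{3(R-a)^3}. \tag{15}$$

**Proof.** Consider two point sensors at depths $d$ and $d_0$, with lateral separation $\rho$, and put $D=d+d_0$. By reciprocity and the identity $\Gamma\mathbf u=\mathbf v/2$, the overlap of their fields in $\mathcal H$ is half the field of an image dipole:

$$\frac{2D^2-\rho^2}{8\pi(D^2+\rho^2)^{5/2}}.$$

A point sensor thus has $I=1/(32\pi d^3)$, and convexity of the squared norm gives the upper bound in (14).

Averaged over the disc, the overlap with a coaxial point sensor is $1/[4\pi(D^2+a^2)^{3/2}]$. The Cauchy–Schwarz inequality with $d_0=\ell$ gives the lower bound.

A unit dipole has $|\mathbf h|^2=(1+3\cos^2\vartheta)/(16\pi^2|\mathbf r|^6)$. Its integral over the half-space above the dipole, at distances beyond $R-a$, is $1/[12\pi(R-a)^3]$. By convexity this also bounds $\varepsilon I$, and (15) follows. ∎

### Consequences for the published experiments

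The volumes and diameters reported in Refs. [3,4] are close to those of hemispheres. We take the drops to be hemispheres centered on the cross and model the sensitive area as a disc. For $|\chi|\le10$ and $\chi''\le\chi'/2$, Theorem 2 and Proposition 4 give the following bounds.

| Experiment | $d$ (μm) | $a$ (μm) | $R$ (μm) | Bound on $\varepsilon$ | Bound on $\lvert g-1\rvert$ |
|---|---|---|---|---|---|
| Ref. [3] | 0.65 | 0.9 | ≥ 6 | 0.014 | 4.2% |
| Ref. [4] | 0.7 | ≤ 1.6 | 15 | 0.0021 | 0.63% |

Uncertainty about the rest of the shape is therefore small. The factor $|1+\chi/2|^2$ need not be. If the probe is calibrated at an equilibrium point with susceptibility $\chi_0$, the ratio reported in Ref. [4] is $Y/Y_0$. By (12), the intrinsic ratio is

$$\frac{T_{\rm eff}}T=\frac{Y}{Y_0}\left|\frac{2+\chi}{2+\chi_0}\right|^2 \tag{16}$$

to within 1.3%. If an uncorrected susceptibility $\chi_m$ from a bulk sample of demagnetizing factor $N_b$ is used, each factor $1+\chi/2$ is replaced by $1+(\frac12-N_b)\chi_m$.

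In this ferrofluid $\chi'$ peaks near $T_g$ and falls on cooling [14]. Screening then produces an apparent effective temperature that rises on cooling and depends only weakly on frequency. These are the two features reported in Ref. [4]. For example, a low-loss material that obeys the FDT exactly, and whose susceptibility falls from 5 to 0.75, gives $Y/Y_0=(7/2.75)^2\approx6.5$.

The published calibration indicates that screening of this strength is present. Reference [4] gives

$$C=\frac{\chi''T}{Sf}=(1.4\pm0.2)\times10^{14}\ {\rm K/T^2}$$

above $T_g$. We read this in SI units, with $S$ one-sided and per hertz. Then $Y=C_*/C$, where $C_*=\pi/(2\mu_0k_BI)$. By (14), $C_*$ lies between $3.1\times10^{12}$ and $1.7\times10^{13}$ K/T². Two conclusions follow.

- Above $T_g$, $Y_0\le0.14$. The noise there is screened by a factor of at least 7.
- At 20 K, $Y$ lies between 0.14 and 0.78, below the unscreened equilibrium level. It is reproduced with $T_{\rm eff}=T$ by a value of $\chi'$ between about 0.3 and 3.3, depending on the probe width.

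Reference [4] estimates the unscreened constant as $(0.7\pm0.25)\times10^{14}$ K/T², well above our range for $C_*$. That estimate lies within our range for $2\pi C_*$, and the formula quoted for it is a density per unit angular frequency. This suggests a difference of convention, which we cannot confirm. The two numerical conclusions above depend on our reading of the units, whereas Eq. (16) does not.

These considerations do not show that the FDT holds in the superspin glass. They show that the value 6.5 does not by itself establish a violation. Deciding the question requires the absolute $\chi'(f,T)$, inserted in (16). By contrast, if the departure below 1 Hz in Ref. [3] is confirmed as an excess over the intrinsic $\chi''/f$, Proposition 3 excludes the drop's shape as its cause.

## CONCLUSION

We have characterized all the noise responses that a linear, local magnetic medium in a half-space can present to an external probe. They correspond to laws of demagnetizing factors with mean 1/2, and the sample's coverage of the probe fixes the variance. This replaces the proportionality $S\propto\chi''/f$ by a necessary and sufficient test of the FDT, with optimal error bars over all shapes. The extremal samples are fine laminates, so still narrower bars may hold for smooth convex drops. For existing Hall microprobes the geometric uncertainty is already at the percent level, while the omitted screening factor can be as large as the reported violation. Measuring the reference susceptibility on a long cylinder in a transverse field would remove that factor.
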